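# A Short Route Far From Degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Golovach, Lokshtanov, Panolan, Saurabh and Zehavi proved that $2^{O(k)}n^{O(1)}$ time suffices to test a 2-connected graph of degeneracy $d$ for a cycle of length at least $d+k$. They proved the same for paths in connected graphs. We give a short proof of both theorems, by reducing the problems in deterministic polynomial time to a single instance of ordinary Longest Cycle with target length at most $4k$. The reduction finds an almost complete subgraph on $d$ vertices by rotating a path. It then builds a bipartite graph in which the length of a cycle counts only the vertices outside that subgraph. The proof needs neither Dirac's theorem nor a dedicated color-coding algorithm, and the only structural theorem it uses is Menger's.

## 1 Introduction

Our starting point is a classical bound on the density of graphs without long cycles.

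**Theorem 1** (Erdős and Gallai [5]). *For $\ell\ge 2$, an $n$-vertex graph with no cycle longer than $\ell$ has at most $\ell(n-1)/2$ edges.*

The *degeneracy* $\mathrm{dg}(G)$ is the largest minimum degree of a subgraph of $G$. If $\mathrm{dg}(G)\ge2$, then Theorem 1, applied to such a subgraph, guarantees a cycle of length at least $\mathrm{dg}(G)+1$. Fomin et al. [6] asked how hard it is to exceed this guarantee.

> **Longest Cycle Above Degeneracy**
>
> *Input:* A pair $(G,k)$, where $G$ is a graph and $k\ge1$ is an integer.
>
> *Task:* Determine if some cycle of $G$ has $\mathrm{dg}(G)+k$ or more vertices.

Replacing "cycle" by "path" gives **Longest Path Above Degeneracy**. On general graphs both problems are NP-complete already for $k=2$ [6]. The main results of [6] show that a connectivity assumption makes them tractable.

**Theorem 2** ([6]). *A deterministic algorithm solves Longest Cycle Above Degeneracy for 2-connected $n$-vertex graphs in $2^{O(k)}n^{O(1)}$ time.*

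**Theorem 3** ([6]). *A deterministic algorithm solves Longest Path Above Degeneracy for connected $n$-vertex graphs in $2^{O(k)}n^{O(1)}$ time.*

We derive both theorems from a reduction to the classical **Longest Cycle** problem, whose instance $(G,\ell)$ asks for a cycle of length at least $\ell$ in $G$.

**Theorem 4.** *Given a 2-connected graph $G$ and an integer $k\ge1$, one can compute in deterministic polynomial time a graph $G'$ and an integer $\ell\le4k$ such that $G$ has a cycle of length at least $\mathrm{dg}(G)+k$ if and only if $G'$ has a cycle of length at least $\ell$.*

**Related work.** Longest Cycle can be solved deterministically in time $4.884^\ell n^{O(1)}$ [8], and with randomization in time $1.66^\ell n^{O(1)}$ [4]. Theorem 4 therefore gives the bounds $569^kn^{O(1)}$ and $7.6^kn^{O(1)}$, respectively, above degeneracy.

The proof in [6] also calls a Longest Cycle algorithm, to handle small degeneracy. For large degeneracy it works with a connected subgraph of minimum degree $\mathrm{dg}(G)$, called a core. A large core is handled by Dirac's theorem, together with a contraction argument when the core is not 2-connected. For a small core, the problem becomes a search for paths attached to the core, called segments. One long segment is found by an algorithm for long $(s,t)$-paths. A system of short segments is found by color coding, using several dynamic programs and perfect hash families. Theorem 3 receives its own structural lemma and its own dynamic program.

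The other proof known to us is by Fomin, Golovach, Sagunov and Simonov [7]. They obtain Theorem 2 from a stronger theorem about the maximum average degree. Their argument adds the machinery of Dirac decompositions to rerouting and color coding.

### 1.1 Our approach

Let $d=\mathrm{dg}(G)$. If $d<3k$, the input is already an instance of Longest Cycle with target below $4k$. Otherwise we take three steps.

First, we grow a path in a subgraph of minimum degree $d$ and rotate it. This gives either a long cycle or an almost complete set $T$ of exactly $d$ vertices. No distinction between large and small cores arises.

Second, we observe that a long cycle exists exactly when disjoint paths with ends in $T$ can collect $k$ vertices outside $T$. The edges inside $T$ serve only to link these paths. We delete those edges and let $k$ new vertices do the linking.

Third, since $T$ is now independent, subdividing the edges that avoid $T$ makes the graph bipartite. The length of a cycle becomes exactly twice the number of its unsubdivided-graph vertices outside $T$. One call to Longest Cycle thus replaces all the searches for short and long segments.

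Several ingredients come from earlier work. The idea of completing a system of segments inside a dense subgraph is from [6], as is the use of 2-connectivity to attach a distant cycle to that subgraph. Rotations are due to Pósa [12]. Dvořák, Martins, Thomassé and Trotignon [3] use them, much as we do in Lemma 1, to find many vertices whose neighborhoods lie on one cycle. Our rerouting step is Ore's exchange argument [10], applied to cycles through prescribed edges in the spirit of [11]. Passing from paths to cycles by a universal vertex is standard and appears in [7]. What we add is the replacement of the core by the set $T$, and the bipartite reduction.

**Organization of the paper.** Section 2 fixes notation and states the results we use. Section 3 contains the two lemmas, and Section 4 deduces Theorems 2–4. Section 5 gives a reduction in the opposite direction, and Section 6 closes with a question.

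## 2 Preliminaries

Graphs are finite, simple and undirected. We write $N_G(v)$ for the set of neighbors of $v$, so $v\notin N_G(v)$. A graph is *2-connected* if it has at least three vertices and remains connected after the deletion of any one vertex. The degeneracy $d$ of a graph, and a subgraph of minimum degree $d$, can be computed by repeatedly deleting a vertex of smallest degree [9].

We use the following case of Menger's theorem, in which a path may be a single vertex.

**Proposition 1** (see [2, Section 3.3]). *Let $A$ and $B$ be sets of at least two vertices each in a 2-connected graph. There are two vertex-disjoint paths, each of which meets $A$ exactly in its first vertex and $B$ exactly in its last vertex.*

Our only exponential-time subroutine is the following one, which [6] uses as well.

**Proposition 2** ([8]). *Whether an $n$-vertex graph has a cycle of length at least $\ell$ can be decided deterministically in time $2^{O(\ell)}n^{O(1)}$.*

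## 3 Near-cliques and rerouting

We begin by locating the dense part of the graph.

**Definition 1** (Near-clique). A set $T\subseteq V(G)$ is a *$k$-near-clique* if $|T\setminus N_G(v)|\le k-1$ for every $v\in T$.

**Lemma 1.** *Given a graph $G$ of degeneracy $d\ge2$ and an integer $k\ge1$, one can find in polynomial time either a cycle of length at least $d+k$ or a $k$-near-clique of size $d$.*

*Proof.* Let $H$ be a subgraph of minimum degree $d$. We maintain a path $P=v_1\cdots v_m$ in $H$, initially a single edge. Put $I=\{i : v_1v_{i+1}\in E(H)\}$. For $i\in I$, reversing the first $i$ vertices of $P$ gives a path
$$P_i=v_iv_{i-1}\cdots v_1v_{i+1}\cdots v_m .$$
Note that $1\in I$ and $P_1=P$. If some $v_i$ with $i\in I$ has a neighbor in $H$ outside $P$, we prepend this neighbor to $P_i$ and repeat with the longer path. After at most $|V(H)|$ rounds, $N_H(v_i)\subseteq V(P)$ for all $i\in I$. In particular, $|I|=|N_H(v_1)|\ge d$.

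Suppose that for some $i\in I$ and $j\ge d+k$, the vertex $v_i$ is adjacent to the $j$-th vertex of $P_i$. Then the first $j$ vertices of $P_i$ form the required cycle.

Otherwise, let $S$ be the set of vertices in positions less than $d+k$ on $P$. Since $v_1$ has no neighbor in a later position, every $i\in I$ satisfies $i+1<d+k$. Hence $S$ is also the set of vertices in positions less than $d+k$ on $P_i$. It follows that $v_i\in S$ and $N_H(v_i)\subseteq S$, so
$$|S\setminus N_G(v_i)|\le (d+k-1)-d=k-1 .$$
Any $d$ of the vertices $v_i$, $i\in I$, therefore form a $k$-near-clique. ∎

Fix a set $T\subseteq V(G)$. Call a vertex *outer* if it is not in $T$, and an edge *inner* if both its ends are in $T$. The next notion is essentially the system of $T$-segments of [6].

**Definition 2** ($T$-forest). A *$T$-forest* is a subgraph of $G$ without inner edges in which every component is a path with two distinct ends, both in $T$.

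Cutting a $T$-forest at its vertices in $T$ splits it into *segments*. Each segment has its ends in $T$ and at least one internal vertex, and all its internal vertices are outer.

**Definition 3** (The graph $G^+$). Given $T$ and $k$, obtain $G^+$ from $G$ by deleting all inner edges and adding a clique $Z$ of $k$ new vertices, each adjacent to all of $T$. The vertices of $Z$ count as outer.

**Lemma 2.** *Let $G$ be 2-connected, let $k\ge1$, and let $T$ be a $k$-near-clique of size $d\ge3k$. The following are equivalent.*

*(i) $G$ has a cycle of length at least $d+k$.*

*(ii) $G$ has a $T$-forest with at least $k$ outer vertices.*

*(iii) $G^+$ has a cycle with at least $2k$ outer vertices.*

*Proof.* We first show that each of (i) and (iii) implies (ii). Let $C$ be the given cycle.

**Case 1: $C$ is as in (i) and has an inner edge.** Delete the inner edges of $C$ and discard isolated vertices. There are at least $d+k-|T|=k$ outer vertices on $C$, and each keeps both its edges. So what remains is the required $T$-forest.

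**Case 2: $C$ is as in (iii) and meets $Z$.** Delete $Z$ from $C$ and discard isolated vertices. There are at least $2k-|Z|=k$ outer vertices on $C$ that are not in $Z$. They have no neighbors in $Z$, so each keeps both its edges. Again, what remains is the required $T$-forest.

**Case 3: neither case applies.** Then $C$ is a cycle of $G$ without inner edges, and it has at least $2k$ outer vertices. Under (iii) this count is assumed. Under (i) it holds because at least half of the vertices of $C$ are outer and $(d+k)/2\ge2k$.

Take two disjoint paths from $V(C)$ to $T$ as in Proposition 1. Their first vertices divide $C$ into two arcs, one of which contains at least $k$ outer vertices. This arc and the two paths form a path with distinct ends in $T$ and no inner edge, which proves (ii).

For the converse implications, let $F$ be as in (ii). We may assume that $F$ has at most $k$ segments, since otherwise the union of any $k$ of them also satisfies (ii). Its components $F_1,\dots,F_r$ then number at most $k$.

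**(ii) implies (iii).** Partition the clique $Z$ into nonempty paths $Z_1,\dots,Z_r$. Then $F_1Z_1F_2Z_2\cdots F_rZ_r$ closes into a cycle of $G^+$ with at least $2k$ outer vertices.

**(ii) implies (i).** Let $G^*$ be obtained from $G$ by making $T$ a clique. Joining $F_1,\dots,F_r$ and the vertices of $T\setminus V(F)$ in any cyclic order gives a cycle $C$ of $G^*$ with at least $d+k$ vertices. Orient $C$, and write $x^+$ for the successor of $x$. Every vertex of $T$ is followed by an inner edge or by a segment of $F$. Hence $C$ has at least $d-k\ge2k$ inner edges.

Suppose that an edge $uu^+$ of $C$ is not in $G$. Then $u,u^+\in T$. Among the inner edges $ww^+$ of $C$, at most $k-1$ have $w\notin N_G(u)$, and at most $k-1$ have $w^+\notin N_G(u^+)$. So some inner edge $ww^+$ satisfies $uw,\,u^+w^+\in E(G)$. As $uu^+\notin E(G)$, the vertices $u,u^+,w,w^+$ are distinct.

Replace $uu^+$ and $ww^+$ by $uw$ and $u^+w^+$, reversing the arc from $u^+$ to $w$. The new cycle has the same vertices, the same number of inner edges, and fewer edges outside $G$. Repeating this exchange turns $C$ into a cycle of $G$. ∎

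## 4 Assembling the reduction: proofs of the theorems

**Proof of Theorem 4.** Compute $d=\mathrm{dg}(G)$. If $d<3k$, output $(G,d+k)$. Otherwise apply Lemma 1. If it finds a cycle of length at least $d+k$, output the yes-instance $(K_3,3)$.

In the remaining case we have a $k$-near-clique $T$ of size $d\ge3k$. Construct $G^+$, and obtain $G'$ from it by subdividing once every edge with no end in $T$. Output $(G',4k)$. Since $k<n$, this takes polynomial time.

The set $T$ is independent in $G^+$, so $G'$ is bipartite. One side consists of the outer vertices of $G^+$, and the other consists of $T$ and the subdividing vertices. The cycles of $G^+$ and $G'$ correspond bijectively, and a cycle of $G^+$ with $q$ outer vertices becomes a cycle of length exactly $2q$. Thus $G'$ has a cycle of length at least $4k$ if and only if condition (iii) of Lemma 2 holds. By that lemma, this happens if and only if $G$ has a cycle of length at least $d+k$. ∎

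**Proof of Theorem 2.** Run the algorithm of Proposition 2 on the instance given by Theorem 4. ∎

**Proof of Theorem 3.** We may assume that the connected graph $G$ has at least two vertices, so $d=\mathrm{dg}(G)\ge1$. Add a vertex $u$ adjacent to all of $V(G)$. The resulting graph $\widehat G$ is 2-connected. Its degeneracy is $d+1$: adding $u$ to a subgraph of $G$ raises its minimum degree by one, and deleting $u$ from a subgraph of $\widehat G$ lowers each degree by at most one.

A path of $G$ with at least $d+k\ge2$ vertices closes through $u$ into a cycle of length at least $d+k+1$. Conversely, take a cycle of this length in $\widehat G$ and delete $u$, or any one vertex if the cycle avoids $u$. This leaves a path of $G$ with at least $d+k$ vertices. So it suffices to apply Theorem 2 to $(\widehat G,k)$. ∎

## 5 Hardness: a reduction in the opposite direction

Longest Cycle is already contained in the case $d=2$ of Theorem 2. Hence every proof of that theorem must use or reprove Proposition 2.

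**Proposition 3.** *On 2-connected graphs, an instance $(G,\ell)$ of Longest Cycle with $\ell\ge3$ reduces in polynomial time to an instance of Longest Cycle Above Degeneracy with degeneracy $2$ and $k=2\ell-2$.*

*Proof.* Subdivide every edge of $G$ once. This preserves 2-connectivity and doubles the length of every cycle. The new graph has a cycle, and each of its subgraphs with an edge contains a subdividing vertex, so its degeneracy is $2$. Finally, $2\ell=2+k$. ∎

The restriction to 2-connected graphs is harmless for Longest Cycle, because every cycle lies in one block.

## 6 Conclusion

On 2-connected graphs, the problems with and without the degeneracy guarantee are equivalent under polynomial-time reductions that increase the parameter only linearly. Faster algorithms for Longest Cycle therefore carry over to both problems above degeneracy. For example, the recent preprint [1] gives a randomized $2^{o(\ell)}n^{O(1)}$-time algorithm for Longest Cycle, assuming a certain bound on Boolean tensor contraction. Subject to that result, Theorem 4 yields randomized $2^{o(k)}n^{O(1)}$-time algorithms for the problems in Theorems 2 and 3.

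Does the parameterization above maximum average degree [7] admit a similarly short reduction? The dense subgraph there can be nearly complete bipartite, a case that Lemma 2 does not cover.
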